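\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\wh}{\widehat}
\newcommand{\si}{\sigma}
\newcommand{\av}[1]{\langle #1\rangle_I}

\begin{document}

\title[The bilinear H\"ormander theorem]{A short proof of the bilinear H\"ormander multiplier theorem in the local $L^2$ case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Grafakos, He, and Honz\'ik that a bilinear multiplier with $s>\max\{n/2,2n/r\}$ derivatives in $L^r$, uniformly over dyadic annuli, maps $L^2(\R^n)\times L^2(\R^n)$ to $L^1(\R^n)$. One local estimate, derived from the inequalities of Young and Hausdorff--Young, handles all frequency interactions. Neither wavelets nor Hardy spaces are used.
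\end{abstract}

\maketitle

\section{Introduction}

A bounded function $\si$ on $\R^n\times\R^n$ acts on pairs of Schwartz functions through the bilinear operator
$$
T_\si(f,g)(x)=\int_{\R^{2n}}\si(\xi,\eta)\wh f(\xi)\wh g(\eta)e^{2\pi i x\cdot(\xi+\eta)}\,d\xi\, d\eta .
$$
Coifman and Meyer \cite{CM} obtained Lebesgue space bounds for $T_\si$ under a Mihlin condition on $\si$. H\"ormander conditions, expressed by the Sobolev norms $\|m\|_{L^r_s}=\|(I-\Delta)^{s/2}m\|_{L^r}$, were considered in \cite{T} for $r=2$ and in \cite{GS} for $1<r\le2$. Our subject is the following theorem of Grafakos, He, and Honz\'ik \cite[Theorem 1]{GHH}, who also showed that the number $\max\{n/2,2n/r\}$ cannot be lowered.

\begin{thm}\label{main}
Let $\wh\psi\in\mathcal C_0^\infty(\R^{2n})$ be supported in $\{1/2\le|(\xi,\eta)|\le2\}$ and satisfy $\sum_{j\in\Z}\wh\psi(2^{-j}\cdot)=1$ away from the origin. Assume that $1<r<\infty$, $s>\max\{n/2,2n/r\}$, and
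$$
\sup_{j\in\Z}\|\si(2^j\cdot)\wh\psi\|_{L^r_s(\R^{2n})}\le A<\infty .
$$
Then, with $C$ depending only on $n$, $r$, and $s$, all Schwartz functions $f,g$ satisfy
$$
\|T_\si(f,g)\|_{L^1(\R^n)}\le CA\|f\|_{L^2(\R^n)}\|g\|_{L^2(\R^n)} .
$$
\end{thm}

The proof in \cite{GHH} has two stages. A single annulus is treated by expanding the symbol in wavelets and sorting the coefficients by size and by columns. To sum over the annuli, the wavelets near the axes are then separated from the others and estimated by a different method, which involves the square function characterization of $H^1$. This approach was developed further in \cite{GHS} and \cite{GHHP}.

Wavelets can now be avoided in the first stage, by the work of Kato, Miyachi, and Tomita \cite{KMT}; see also Slav\'ikov\'a \cite[Theorem 3.1]{Sl}. Those estimates are for $L^2$ inputs and do not contain the summation over annuli. Another alternative to wavelets, in the setting of rough singular integrals, is given in \cite{BS}.

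Our goal is to carry out both stages with a single estimate. We bound the trilinear form of each annular piece of $\si$ by products of local $L^q$ averages of the three functions, with an exponent $q$ \emph{strictly smaller than} $2$; this is Lemma~\ref{ML}. Since the maximal function of such averages is bounded on $L^2$, the estimate remains useful when one of the functions has low frequency. Consequently the symbol never has to be split into diagonal and off-diagonal parts, and the sum over the annuli follows from the Cauchy--Schwarz inequality and Carleson's embedding argument.

The individual ingredients have precedents. The H\"older--Young step in Lemma~\ref{ML} appears in \cite[Section 3]{KMT}, and the reduction to symbols with compactly supported Fourier transform is used in \cite{KMT} and \cite{Sl}. Carleson measures in this context go back to \cite{CM}. They are applied to multipliers of limited smoothness in \cite{GMT} and in \cite{MST}, where the fact that two of the three frequencies must be large is exploited as well. Inserting frequency projections before localizing in space is also a feature of the recent work \cite{CDY} on sparse bounds for pseudo-differential operators. Our contribution is to combine these ideas with the Hausdorff--Young inequality at an exponent $q<2$, which makes a separate off-diagonal method unnecessary.

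\section{Preliminaries}

Besides Plancherel's identity and the inequalities of H\"older and Young, we use three textbook facts.
\begin{itemize}
\item The Hausdorff--Young inequality: $\|\wh F\|_{L^{q'}}\le\|F\|_{L^q}$ for $1\le q\le2$.
\item The uncentered Hardy--Littlewood maximal operator $M$ over cubes is bounded on $L^p(\R^n)$ for $p>1$.
\item The Sobolev embedding $L^r_s(\R^{2n})\subset L^\infty(\R^{2n})$ for $s>2n/r$.
\end{itemize}

Let $r,s$ be as in Theorem~\ref{main}. We fix $\rho$ such that
$$
1<\rho\le r,\qquad \rho<4,\qquad \delta:=s-\frac{2n}{\rho}>0 .
$$
If $r<4$ we take $\rho=r$. If $r\ge4$, any $\rho<4$ close enough to $4$ will do, because $s>n/2$. We define $q$ by
\begin{equation}\label{q}
\frac3q=1+\frac2\rho,\qquad\text{equivalently}\qquad q'=\frac32\,\rho' .
\end{equation}
The inequalities $1<\rho<4$ say exactly that $1<q<2$. All constants $C$ below depend only on $n,r,s$.

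The first lemma is the usual Littlewood--Paley decomposition of the symbol.

\begin{lemma}\label{dec}
Let $m\in L^r_s(\R^{2n})$ be supported in the closed ball of radius $2$ about the origin. Then $m=\sum_{k\ge0}m^{(k)}$ in $L^\rho$, where the inverse Fourier transform $(m^{(k)})^\vee$ is smooth and supported in $B(0,2^k)$, and
$$
\|m^{(k)}\|_{L^\rho}\le C2^{-ks}\|m\|_{L^r_s}.
$$
\end{lemma}

\begin{proof}
Take $\theta\in\mathcal C_0^\infty(B(0,1))$ equal to $1$ on $B(0,1/2)$. Put $\theta_0=\theta$ and $\theta_k=\theta(2^{-k}\cdot)-\theta(2^{1-k}\cdot)$ for $k\ge1$, and let $m^{(k)}=\wh{\theta_k}*m$. Then $(m^{(k)})^\vee=\theta_k m^\vee$ is smooth and has the stated support. The partial sums of the series are the convolutions of $m\in L^\rho$ with an approximate identity, so they tend to $m$ in $L^\rho$.

We have $m^{(k)}=\wh{\kappa_k}*(I-\Delta)^{s/2}m$, where $\kappa_k(w)=\theta_k(w)(1+4\pi^2|w|^2)^{-s/2}$. The functions
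$$
2^{ks}\kappa_k(2^kw)=\theta_k(2^kw)\,(4^{-k}+4\pi^2|w|^2)^{-s/2}
$$
are supported in $B(0,1)$, and for $k\ge1$ they vanish on $B(0,1/4)$. Their derivatives of each order are therefore bounded uniformly in $k$. Hence $\|\wh{\kappa_k}\|_{L^1}\le C2^{-ks}$ and $\|m^{(k)}\|_{L^r}\le C2^{-ks}\|m\|_{L^r_s}$. By H\"older's inequality, this gives the required $L^\rho$ bound on $B(0,3)$. Outside $B(0,3)$, the support of $m$ and the rapid decay of $\wh\theta$ give
$$
\|m^{(k)}\|_{L^\rho(\R^{2n}\setminus B(0,3))}\le\|m\|_{L^\rho}\int_{|z|\ge1}|\wh{\theta_k}(z)|\,dz\le C2^{-ks}\|m\|_{L^r_s}. \qedhere
$$
\end{proof}

Let $\D_i$ be the family of dyadic cubes in $\R^n$ of side length $2^{-i}$. For a dyadic cube $I$ with concentric triple $3I$, we write
$$
\av F=\bigg(\frac1{|3I|}\int_{3I}|F|^q\,dx\bigg)^{1/q}.
$$
Choose $\phi$ with $\wh\phi\in\mathcal C_0^\infty(\R^n\setminus\{0\})$ and $\wh\phi(\xi)=1$ for $1/8\le|\xi|\le4$. Define $Q_j$ by $\wh{Q_jF}=\wh\phi(2^{-j}\cdot)\wh F$. Then
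\begin{equation}\label{Qj}
\sum_{j\in\Z}\|Q_jF\|_{L^2}^2\le C\|F\|_{L^2}^2,\qquad \|Q_jF\|_{L^\infty}\le C\|F\|_{L^\infty}.
\end{equation}
The second lemma is a form of the classical Carleson measure estimate; compare \cite[Chapters II and IV]{St}.

\begin{lemma}\label{Car}
For $f,g\in L^2(\R^n)$ and $h\in L^\infty(\R^n)$ we have, uniformly in the integer $k\ge0$,
\begin{align}
\sum_{j\in\Z}\sum_{I\in\D_{j-k}}|I|\av{Q_jf}^2&\le C\|f\|_{L^2}^2,\label{sq}\\
\sum_{j\in\Z}\sum_{I\in\D_{j-k}}|I|\av{Q_jh}^2\av g^2&\le C\|h\|_{L^\infty}^2\|g\|_{L^2}^2.\label{emb}
\end{align}
\end{lemma}

\begin{proof}
Since $q<2$, we have $|I|\av F^2\le3^{-n}\int_{3I}|F|^2$. The triples of the cubes of one generation cover each point $3^n$ times, so \eqref{sq} follows from \eqref{Qj}.

To prove \eqref{emb}, assume that $\|h\|_{L^\infty}=1$ and set $\alpha_I=|I|\av{Q_jh}^2$ for $I\in\D_{j-k}$. Let $J\in\D_i$. If $I\in\D_{j-k}$ is contained in $J$, then $j\ge i+k\ge i$. The same overlap argument thus gives
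$$
\sum_{I\subset J}\alpha_I\le\sum_{j\ge i}\int_{3J}|Q_jh|^2\,dx .
$$
Write $h=h_1+h_2$ with $h_1=h\chi_{5J}$. By \eqref{Qj}, $\sum_j\|Q_jh_1\|_{L^2}^2\le C|J|$. On $3J$ we have $|Q_jh_2|\le\int_{|y|\ge2^{j-i}}|\phi(y)|\,dy\le C2^{i-j}$. Therefore
\begin{equation}\label{pack}
\sum_{I\subset J}\alpha_I\le C|J| .
\end{equation}

Let $t>0$. The dyadic cubes with $\av g>t$ have bounded size, because $\av g\le|3I|^{-1/2}\|g\|_{L^2}$. So each of them lies in a maximal one. The maximal cubes are disjoint and are contained in the set $E_t=\{M(|g|^q)^{1/q}>t\}$. Applying \eqref{pack} to each of them, we find
\begin{align*}
\sum_I\alpha_I\av g^2&=\int_0^\infty2t\sum_{I:\,\av g>t}\alpha_I\,dt\\
&\le C\int_0^\infty2t\,|E_t|\,dt=C\int_{\R^n}M(|g|^q)^{2/q}\,dx .
\end{align*}
As $2/q>1$, the last expression is at most $C\|g\|_{L^2}^2$.
\end{proof}

\section{The main lemma}

To a symbol $\mu$ we associate the trilinear form
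$$
\Lambda_\mu(F,G,H)=\int_{\R^{2n}}\mu(\xi,\eta)\wh F(\xi)\wh G(\eta)\wh H(-\xi-\eta)\,d\xi\,d\eta .
$$

\begin{lemma}\label{ML}
Let $m$ be as in Lemma~\ref{dec}. For all $j\in\Z$ and all Schwartz functions $F,G,H$ on $\R^n$,
$$
|\Lambda_{m(2^{-j}\cdot)}(F,G,H)|\le C\|m\|_{L^r_s}\sum_{k\ge0}2^{-\delta k}\sum_{I\in\D_{j-k}}|I|\av F\av G\av H .
$$
\end{lemma}

\begin{proof}
For nonnegative functions $U,V,W$ on $\R^n$, Young's inequality gives
\begin{align*}
\int_{\R^{2n}}U(\xi)V(\eta)W(-\xi-\eta)\,d\xi\,d\eta&\le\|U*V\|_{L^3}\|W\|_{L^{3/2}}\\
&\le\|U\|_{L^{3/2}}\|V\|_{L^{3/2}}\|W\|_{L^{3/2}} .
\end{align*}
We apply H\"older's inequality to $\Lambda_\mu$, then the above bound to $|\wh F|^{\rho'}$, $|\wh G|^{\rho'}$, $|\wh H|^{\rho'}$, and finally the Hausdorff--Young inequality. Since $3\rho'/2=q'$, the result is
\begin{equation}\label{HY}
\begin{split}
|\Lambda_\mu(F,G,H)|&\le\|\mu\|_{L^\rho}\|\wh F\|_{L^{q'}}\|\wh G\|_{L^{q'}}\|\wh H\|_{L^{q'}}\\
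&\le\|\mu\|_{L^\rho}\|F\|_{L^q}\|G\|_{L^q}\|H\|_{L^q}.
\end{split}
\end{equation}
This holds for all $\mu\in L^\rho(\R^{2n})$ and all $F,G,H\in L^q(\R^n)$.

We now localize \eqref{HY}. Fix $k\ge0$ and let $\mu=m^{(k)}(2^{-j}\cdot)$. By Lemma~\ref{dec}, $\mu$ is a Schwartz function, $\mu^\vee$ is supported in $B(0,2^{k-j})$, and
$$
\|\mu\|_{L^\rho}\le C2^{2nj/\rho}2^{-ks}\|m\|_{L^r_s}.
$$
For integrable $F,G,H$, Fubini's theorem shows that
$$
\Lambda_\mu(F,G,H)=\int_{\R^{3n}}\mu^\vee(x-y,x-z)F(y)G(z)H(x)\,dx\,dy\,dz .
$$
When $x\in I\in\D_{j-k}$, the integrand vanishes unless $y,z\in3I$. Hence
$$
\Lambda_\mu(F,G,H)=\sum_{I\in\D_{j-k}}\Lambda_\mu(F\chi_{3I},G\chi_{3I},H\chi_I).
$$
By \eqref{HY}, the term indexed by $I$ is at most $\|\mu\|_{L^\rho}|3I|^{3/q}\av F\av G\av H$ in absolute value. By \eqref{q}, $|I|^{3/q}=|I|\,2^{2n(k-j)/\rho}$, and so
$$
\|\mu\|_{L^\rho}|3I|^{3/q}\le C2^{-k(s-2n/\rho)}\|m\|_{L^r_s}|I|=C2^{-\delta k}\|m\|_{L^r_s}|I| .
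$$
It remains to sum in $k$. This is justified by \eqref{HY}, since $\sum_km^{(k)}$ converges to $m$ in $L^\rho$.
\end{proof}

\begin{rmk}
Both thresholds in Theorem~\ref{main} can be read off from the proof. Localization costs $2n/\rho$ derivatives. The condition $q<2$ requires $\rho<4$, so this cost cannot be brought down to $n/2$.
\end{rmk}

\section{The proof of Theorem \ref{main}}

\begin{proof}
Set $m_j=\si(2^j\cdot)\wh\psi$ and $\si_j=m_j(2^{-j}\cdot)$, so that $\si=\sum_j\si_j$ away from the origin. By the Sobolev embedding and the bounded overlap of the annuli, $\sum_j|\si_j|\le CA$ almost everywhere. Thus $T_\si(f,g)$ is continuous, and for $h\in\mathcal C_0^\infty(\R^n)$ dominated convergence gives
$$
\int_{\R^n}T_\si(f,g)\,h\,dx=\sum_{j\in\Z}\Lambda_{\si_j}(f,g,h).
$$
By duality, it is enough to bound this sum by $CA\|f\|_{L^2}\|g\|_{L^2}\|h\|_{L^\infty}$.

Let $(\xi,\eta)$ be in the support of $\si_j$. The vectors $\xi$, $\eta$, and $-\xi-\eta$ all have length at most $4\cdot2^j$, and the longest has length at least $2^j/4$. Since they add up to zero, the second longest has length at least $2^j/8$. So at least two of the numbers
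$$
a=\wh\phi(2^{-j}\xi),\qquad b=\wh\phi(2^{-j}\eta),\qquad c=\wh\phi(-2^{-j}(\xi+\eta))
$$
are equal to $1$. In each of the three possible cases we have $1=ac+bc+ab(1-2c)$. Inserting this identity in the definition of $\Lambda_{\si_j}$, we obtain
\begin{equation}\label{split}
\begin{split}
\Lambda_{\si_j}(f,g,h)={}&\Lambda_{\si_j}(Q_jf,g,Q_jh)+\Lambda_{\si_j}(f,Q_jg,Q_jh)\\
&+\Lambda_{\si_j}(Q_jf,Q_jg,h-2Q_jh).
\end{split}
\end{equation}
We apply Lemma~\ref{ML} with $m=m_j$ to each of these terms.

\vspace{4pt}
\noindent{\em (i) The Off-diagonal Cases}

For the first term in \eqref{split}, the lemma yields
$$
\sum_j|\Lambda_{\si_j}(Q_jf,g,Q_jh)|\le CA\sum_{k\ge0}2^{-\delta k}\sum_j\sum_{I\in\D_{j-k}}|I|\av{Q_jf}\av g\av{Q_jh}.
$$
By the Cauchy--Schwarz inequality, \eqref{sq}, and \eqref{emb}, the sum over $j$ and $I$ is at most $C\|f\|_{L^2}\|g\|_{L^2}\|h\|_{L^\infty}$, uniformly in $k$. The series in $k$ converges because $\delta>0$. The second term in \eqref{split} is estimated in the same way, with $f$ and $g$ interchanged.

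\vspace{4pt}
\noindent{\em (ii) The Diagonal Case}

By \eqref{Qj} we have $\av{h-2Q_jh}\le C\|h\|_{L^\infty}$. The sum in $j$ of the absolute values of the third term in \eqref{split} is therefore at most
$$
CA\|h\|_{L^\infty}\sum_{k\ge0}2^{-\delta k}\sum_j\sum_{I\in\D_{j-k}}|I|\av{Q_jf}\av{Q_jg}.
$$
The Cauchy--Schwarz inequality and \eqref{sq}, applied to $f$ and to $g$, bound this by $CA\|f\|_{L^2}\|g\|_{L^2}\|h\|_{L^\infty}$. Theorem~\ref{main} is proved.
\end{proof}

\end{document}
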